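\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{example}{Example}
\newtheorem*{definition}{Definition}
\newenvironment{defn}{\begin{definition}\rm}{\end{definition}}

\newcommand{\C}{{\mathcal C}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\sch}{\operatorname{sc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covol}{\operatorname{covol}}
\def\th{^{\text{th}}}

\title[Sign Changes in Coordinator Polynomials]{Sign Changes in Coordinator Polynomials of Cyclotomic Lattices}
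\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coordinator polynomial $h_m$ is the numerator of the growth series of $\Z[\zeta_m]$ with respect to the $m\th$ roots of unity. Beck and Ho\c{s}ten proved that its coefficients are nonnegative and unimodal if $m$ has at most two odd prime divisors. We prove that both properties fail for almost all $m$: outside a set of arbitrarily small density, the coefficients of $h_m$ change sign at least a constant times $m$ times. Both properties fail already for almost all products of three primes. The proofs rest on an asymptotic formula for $h_{nr}$, where $r$ is a large prime, and on facets of the cyclotomic polytope whose normals have large denominators.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge2$ and $\zeta_m:=e^{2\pi i/m}$. Every element $\alpha$ of the \emph{cyclotomic lattice} $\Z[\zeta_m]$ is a sum of $m\th$ roots of unity, and the least possible number of terms is its \emph{word length} $\ell_m(\alpha)$. The \emph{growth series} of the lattice is
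\[
G_m(x):=\sum_{\alpha\in\Z[\zeta_m]}x^{\ell_m(\alpha)}=\frac{h_m(x)}{(1-x)^{\phi(m)}}\,.
\]
Since $G_m(x)/(1-x)$ is the Hilbert series of a standard graded algebra of dimension $\phi(m)+1$, the numerator $h_m$ is a polynomial with $h_m(0)=1$. It is called the \emph{coordinator polynomial}. We assume no bound on its degree.

These polynomials were introduced by Parker \cite{parker}, whose paper contains Kl\o ve's determination of $h_p$ for primes $p$. Patras and Sol\'e \cite{patrassole} related them to Ehrhart theory. Beck and Ho\c{s}ten \cite{BH} settled most of Parker's conjectures and proved the following structure theorem.

\begin{theorem}[Beck--Ho\c{s}ten]\label{BHthm}
If $m$ has at most two odd prime divisors, then $h_m$ is a power of the $h$-polynomial of a simplicial polytope. In particular, its coefficients are palindromic, unimodal and nonnegative.
\end{theorem}

They conjectured that palindromy fails for $m=105$. This paper is about the other two conclusions. These hold for the classical root lattices \cite{ABHPS,wangzhao}, and as far as we know no cyclotomic lattice was known to violate either of them. We show that almost every cyclotomic lattice violates both.

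Let $\sch(h)$ be the number of sign changes in the sequence of nonzero coefficients of $h$. As $h_m(0)=1$, the inequality $\sch(h_m)\ge2$ implies that $h_m$ has a negative coefficient and is not unimodal.

\begin{theorem}\label{main}
For every $\eta>0$ there is $c>0$ such that
\[
\sch(h_m)\ge c\,m
\]
for all $m$ outside a set of upper density at most $\eta$. In particular, the integers $m$ for which $h_m$ has nonnegative coefficients, or is unimodal, have density zero.
\end{theorem}

The failure begins as soon as Theorem \ref{BHthm} permits it.

\begin{theorem}\label{three}
There is an absolute constant $A$ with the following property. If $p,q,r$ are primes with $31\le p<q$ and $r>(pq)^A$, and $m$ has exactly the prime divisors $p,q,r$, then $\sch(h_m)\ge2$.
\end{theorem}

\begin{corollary}\label{fixedk}
Fix $k\ge3$. Among the squarefree $m\le x$ with exactly $k$ prime divisors, the proportion with $\sch(h_m)\ge2$ tends to $1$ as $x\to\infty$.
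\end{corollary}

We do not prove that \emph{every} $m$ with three or more odd prime divisors behaves in this way; see the end of Section \ref{densitysection}.

Our method is to study the function
\[
\psi_m(\eps):=\log h_m(e^{-\eps}),\qquad \eps>0,
\]
which would be convex if $h_m$ had nonnegative coefficients. Section \ref{polysection} expresses $\psi_m$ through a random point of the lattice. In Section \ref{signsection} we show that a failure of convexity passes from $N$ to many multiples of $N$, where it forces many sign changes. Section \ref{primesection} gives an asymptotic formula for $\psi_{nr}$ when the prime $r$ exceeds a fixed power of $n$. We deduce Theorem \ref{three} and Corollary \ref{fixedk} in Section \ref{threesection}. In Section \ref{facetsection} we show that, for typical $n$, facet normals of the cyclotomic polytope are far from integral with non-negligible probability. Section \ref{densitysection} combines these results to prove Theorem \ref{main}.

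Several ideas come from elsewhere. The duality with transportation polytopes is from \cite{BH}. The encoding of linear systems in Section \ref{facetsection} is inspired by the universality theorem of De Loera and Onn \cite{deloeraonn}; we need in addition uniform margins, good conditioning, and a lower bound for a probability. We use Lindeberg's method with a smoothed maximum as in \cite{chatterjee2}, and a simple form of the anti-concentration phenomenon studied in \cite{BFS}. The standard results of Chebyshev, Mertens, Landau and Tur\'an that we quote can be found in \cite{tenenbaum}.

\section{Cyclotomic Polytopes and Word Length}\label{polysection}

Let $n>1$ be squarefree, with $\omega(n)$ prime divisors, and write $d=\phi(n)$, $\L=\Z[\zeta_n]$ and $\ell=\ell_n$. We have $\L=\bigotimes_{p\mid n}\Z^p/\Z\1$. Thus the $n\th$ roots of unity are the \emph{cells} of the box $\prod_{p\mid n}\Z/p$, and $\L$ is $\Z^n$ modulo the indicator vectors of the axis-parallel \emph{lines} of this box.

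Let $W\subset\R^n$ be the $d$-dimensional space of arrays whose line sums all vanish, with Euclidean norm $|\cdot|$. Orthogonal projection identifies $\L$ with a lattice in $W$, and $\langle u,\zeta\rangle=u(\zeta)$ for $u\in W$ and a cell $\zeta$. The dual lattice $\L^*=W\cap\Z^n$ contains $n\L$. Hence $\L$ has at most $(2nR+1)^n$ points of norm at most $R$. Also $\covol\L\le1$, and every point of $W$ is within $\sqrt n$ of $\L$.

The \emph{cyclotomic polytope} $\C_n\subset W$ is the convex hull of the roots of unity. Its polar is $\C_n^*=\{u\in W:u\le\1\}$, and its gauge function is
\[
\|y\|:=\max_{u\in\C_n^*}\langle u,y\rangle=\min\Big\{\sum_\zeta a_\zeta:\ y=\sum_\zeta a_\zeta\zeta,\ a_\zeta\in\R_{\ge0}\Big\}.
\]
For $u\in\C_n^*$ the array $\1-u$ is nonnegative with sum $n$, so $|u|\le n$ and $\|\cdot\|$ is $n$-Lipschitz.

\begin{lemma}\label{gap}
The function $g(\alpha):=\ell(\alpha)-\|\alpha\|$ satisfies $0\le g\le n^2$ on $\L$.
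\end{lemma}

\begin{proof}
The lower bound is clear. An optimal real representation of $\alpha$ equals an integer representation plus a real combination of lines. Round the coefficients of the lines up. This gives a nonnegative integer representation, and the sum of the entries grows by at most $n\,\omega(n)$.
\end{proof}

Triangulate the boundary of $\C_n$ using its vertices. For a maximal simplex $\sigma=\{v_1,\dots,v_d\}$, let $u_\sigma$ be the vertex of $\C_n^*$ that equals $1$ on $\sigma$. Fix a generic vector, and assign each point of $W$ to the cone over $\sigma$ that contains its small translates in that direction. This partitions $W$ into half-open simplicial cones. Each $\alpha\in\L$ is then uniquely of the form $b+\sum a_iv_i$, with $a_i\in\Z_{\ge0}$ and with $b$ a lattice point in the half-open fundamental parallelepiped of some $\sigma$. Let $V$ be the number of pairs $(\sigma,b)$.

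Choose $(\sigma,b)$ uniformly at random, let $E_1,\dots,E_d$ be independent standard exponential variables, and put
\[
u:=u_\sigma,\qquad \by:=\sum_i E_iv_i,\qquad \alpha_\eps:=b+\sum_i\lfloor E_i/\eps\rfloor v_i,\qquad X_\eps:=\|b\|+g(\alpha_\eps).
\]

\begin{lemma}\label{model}
\begin{enumerate}[{\rm (i)}]
\item We have $h_n(e^{-\eps})=V\,\E e^{-\eps X_\eps}$. The probability measure $\mu(\alpha):=e^{-\eps\ell(\alpha)}/G_n(e^{-\eps})$ has density $e^{-\eps X_\eps}/\E e^{-\eps X_\eps}$ with respect to the law of $\alpha_\eps$.
\item $X_\eps$ lies in $[0,2n^2]$ and is a nondecreasing function of $\eps$.
\item The density of $\by$ is proportional to $e^{-\|y\|}$.
\item The law of $u$ is invariant under $\prod_{p\mid n}S_p$. Moreover $\E\langle u,\beta\rangle^2=\lambda|\beta|^2$ for all $\beta\in W$, where $\lambda:=\E|u|^2/d\in[1,n^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $b+\sum a_iv_i$ has probability $V^{-1}(1-e^{-\eps})^de^{-\eps\sum a_i}$, and $X_\eps=\ell(\alpha_\eps)-\sum a_i$. This gives (i). The monotonicity in (ii) follows from $\ell(\alpha+v_i)\le\ell(\alpha)+1$, and the bound from Lemma \ref{gap}. The probability of $\sigma$ is proportional to $|\det\sigma|$, which gives (iii). Since $u$ is the gradient of $\|\cdot\|$ at $\by$, its law is invariant. The space $W$ is the tensor product of the standard representations of the groups $S_p$, so it is irreducible and the form in (iv) is scalar. Finally, $u$ has at least $d$ entries equal to $1$.
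\end{proof}

\section{Convexity and Sign Changes}\label{signsection}

\begin{lemma}\label{multiples}
Let $N>1$ divide $m$, and let $k=\phi(m)/\phi(N)$. Then
\[
0\le\psi_m(\eps)-k\,\psi_N(\eps)\le\Big(\frac mN-k\Big)N\log\frac1{1-e^{-\eps}}\,.
\]
\end{lemma}

\begin{proof}
Let $0<x<1$. Grouping the terms of a shortest representation by cosets of the $N\th$ roots of unity gives $G_m(x)\le G_N(x)^{m/N}$. The elements $1,\zeta_m,\dots,\zeta_m^{k-1}$ are linearly independent over $\Q(\zeta_N)$, which gives $G_m(x)\ge G_N(x)^k$. It remains to note that $1\le G_N(x)\le(1-x)^{-N}$.
\end{proof}

The next lemma is a quantitative form of Laguerre's argument for the rule of signs.

\begin{lemma}\label{laguerre}
Let $h(x)=\sum a_jx^j$ be a real polynomial with $\sch(h)=K$, and let $h^+(x)=\sum|a_j|x^j$. For $0<\kappa\le1$,
\[
h^+(e^{-\eps})\le(50/\kappa)^K\max_{\eps-\kappa\le\eps'\le\eps}|h(e^{-\eps'})|.
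\]
\end{lemma}

\begin{proof}
We may assume $K\ge1$. Let $s=\kappa/K$, and choose distinct positive half-integers $j_1,\dots,j_K$ at which the signs change. Put
\[
\pi(j):=\prod_{l=1}^K\big(e^{-sj}-e^{-sj_l}\big)=\sum_{i=0}^Kc_ie^{-isj},\qquad\text{so that }\sum|c_i|\le2^K.
\]
The nonzero numbers $\pi(j)a_j$ all have the same sign. The $l\th$ closest of our half-integers to an integer $j$ is at distance at least $l/4$ from it. Since $|1-e^w|\ge\frac12\min(1,|w|)$, we get
\[
|\pi(j)|\ge e^{-\kappa j}\prod_{l=1}^K\frac{\kappa l}{8K}\ge e^{-\kappa j}\Big(\frac\kappa{8e}\Big)^K.
\]
Therefore $(\kappa/8e)^Kh^+(e^{-\eps})\le\big|\sum_j\pi(j)a_je^{-(\eps-\kappa)j}\big|=\big|\sum_ic_i\,h(e^{-(\eps-\kappa+is)})\big|$.
\end{proof}

\begin{defn}
A function $\psi$ is \emph{$r$-bent} if there are $r^{-3/2}\le\eps_3<\eps_2<\eps_1\le1$ such that, at $\eps_2$, the graph of $\psi$ lies at least $r^{-1/100}$ above its chord between $\eps_3$ and $\eps_1$.
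\end{defn}

\begin{proposition}\label{transfer}
Let $r$ be sufficiently large, let $1<N\le r^{1.05}$, and suppose that $\psi_N$ is $r$-bent. Let $m$ be a multiple of $N$ such that the primes dividing $m$ but not $N$ have reciprocal sum at most $r^{-2}$. Then $\sch(h_m)\ge m/r^2$.
\end{proposition}

\begin{proof}
We have $k:=\phi(m)/\phi(N)\ge(1-r^{-2})m/N$. For $\eps\ge\frac12r^{-3/2}$, Lemma \ref{multiples} therefore gives $0\le\psi_m-k\psi_N\le kr^{-0.9}$. The function $\log G_N(e^{-\eps})$ is positive, decreasing and convex, so its derivative has absolute value at most $(2/\eps)\log G_N(e^{-\eps/2})$. Hence $|\psi_N'|\le r^3$ in the same range.

Let $K=\sch(h_m)$ and $\kappa=r^{-4}$. The function $\psi^+(\eps):=\log h_m^+(e^{-\eps})$ is convex. By Lemma \ref{laguerre}, for $\eps\ge r^{-3/2}$,
\[
k\psi_N(\eps)\le\psi^+(\eps)\le k\psi_N(\eps)+2kr^{-0.9}+K\log(50r^4).
\]
Convexity at $\eps_1,\eps_2,\eps_3$ now forces $K\log(50r^4)\ge k(r^{-1/100}-2r^{-0.9})$, and the claim follows.
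\end{proof}

\section{Adjoining a Large Prime}\label{primesection}

From now on $\delta>0$ is an absolute constant, small enough for the finitely many estimates below. The prime $r$ is large in terms of $\delta$, and $n$ is squarefree with $1<n\le r^\delta$. We write $\tO(B)$ for a quantity of absolute value at most $r^{C\delta}B$, where $C$ is an absolute constant that does not depend on $\delta$. Thus any fixed polynomial in $n$ and $\log r$ is $\tO(1)$. All estimates are uniform in $n$.

Let $r^{-1}\le t\le r^{-1/1000}$, and put
\[
\eps:=t/\sqrt r,\qquad \Lambda:=r^{1/100}/t,\qquad T:=\{\beta\in\L:|\beta|\le\Lambda\}.
\]
Then $\eps\Lambda=r^{-0.49}$ and $|T|\le\exp(r^{2\delta})$. With $\mu$ as in Lemma \ref{model} and independent standard Gaussians $\chi_\alpha$, define
\[
\xi_\beta:=\sum_{\alpha\in\L}\sqrt{\mu(\alpha+\beta)}\,g(\alpha+\beta)\,\chi_\alpha\qquad(\beta\in\L).
\]
This is a stationary centered Gaussian field with variance at most $n^4$. Let $z\in W$ be an independent centered Gaussian vector whose covariance is $(\lambda t^2)^{-1}$ times the identity, and set
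\[
M(t):=\E\max_{\beta\in T}\Big(\xi_\beta-\frac{\lambda t}2|\beta-z|^2\Big).
\]
Finally, let $I$ be the mean of $|y|^2$ over the Voronoi cell of $\L$.

\begin{proposition}\label{asymptotic}
There is a number $c=c(n,r)$, independent of $t$, such that
\[
\psi_{nr}(\eps)=c+r\psi_n(\eps)+tM(t)+\tO(t^2)+O(r^{-1/20}).
\]
Here $M(t)=\tO(1)$. If $g$ vanishes identically, then more precisely
\[
\psi_{nr}(\eps)=c+r\psi_n(\eps)-\tfrac12\lambda It^2+\tO(t^4)+O(r^{-1/20}).
\]
\end{proposition}

We first compare the increments of the word length with a Gaussian field. For $\alpha,\beta\in\L$ let $u=u_\sigma$, where the cone over $\sigma$ contains $\alpha$, and write
\begin{equation}\label{decomp}
\Delta_\beta(\alpha):=\ell(\alpha+\beta)-\ell(\alpha)=\langle u,\beta\rangle+g(\alpha+\beta)-g(\alpha)+e_\beta(\alpha),
\end{equation}
where $e_\beta(\alpha):=\|\alpha+\beta\|-\langle u,\alpha+\beta\rangle\ge0$. For $|\beta|\le2\Lambda$, both $\Delta_\beta$ and $e_\beta$ are $\tO(\Lambda)$. Hence $\mu(\alpha+\beta)/\mu(\alpha)=1+\tO(\eps\Lambda)$, and for bounded $F$,
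\begin{equation}\label{shift}
\E_\mu F(\alpha+\beta)=\E_\mu F(\alpha)+\tO(\eps\Lambda\sup|F|).
\end{equation}
By Lemma \ref{model}, $\mu$ has density $1+\tO(\eps)$ with respect to the law of $\alpha_\eps$. Put $\Gamma_\beta:=-\lambda t\langle z,\beta\rangle-\xi_\beta+\xi_0$.

\begin{lemma}\label{moments}
For $\beta,\beta'\in T$ we have:
\begin{enumerate}[{\rm (i)}]
\item $\E_\mu e_\beta=\tO(\eps\Lambda^2)$, and this holds even for $|\beta|\le2\Lambda$;
\item $\E\,\xi_\beta\xi_{\beta'}=\E_\mu\,g(\alpha+\beta)g(\alpha+\beta')+\tO(\eps\Lambda)$;
\item $\E_\mu\Delta_\beta\Delta_{\beta'}=\E\,\Gamma_\beta\Gamma_{\beta'}+\tO(\eps\Lambda^3)$;
\item $\E_\mu\Delta_\beta=\frac\eps2\E\,\Gamma_\beta^2+\tO(\eps^2\Lambda^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_\beta(\alpha)=\|\alpha+\beta\|-\|\alpha\|$. Then $e_\beta\le e_\beta+e_{-\beta}=D_\beta(\alpha)-D_\beta(\alpha-\beta)$, so (i) follows from \eqref{shift}. Part (ii) follows from the estimate for $\mu(\alpha+\beta)/\mu(\alpha)$.

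For (iii), expand the product using \eqref{decomp}. By (i), the terms containing $e_\beta$ or $e_{\beta'}$ contribute $\tO(\eps\Lambda^3)$. By Lemma \ref{model}(iv) and (ii), the products of two linear terms and of two $g$-terms give $\E\,\Gamma_\beta\Gamma_{\beta'}$, up to the same error. For the mixed terms, note that $D_\beta(\alpha+\beta')=\langle u,\beta\rangle+e_{\beta+\beta'}(\alpha)-e_{\beta'}(\alpha)$. So (i) and \eqref{shift} show that the four quantities
\[
\E_\mu\langle u,\beta\rangle g(\alpha+\beta'),\quad \E_\mu(D_\beta g)(\alpha+\beta'),\quad \E_\mu(D_\beta g)(\alpha),\quad \E_\mu\langle u,\beta\rangle g(\alpha)
\]
agree up to $\tO(\eps\Lambda^2)$. The mixed terms are therefore negligible.

Part (iv) follows from (iii) by expanding the identity $\E_\mu e^{-\eps\Delta_\beta}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{asymptotic}]
\emph{Step 1: an exact formula.} The lattice $\Z[\zeta_{nr}]$ is $\L^r$ modulo the diagonal, and the word length of the class of $(\alpha_1,\dots,\alpha_r)$ is $\min_\beta\sum_j\ell(\alpha_j+\beta)$. Let $\alpha_1,\dots,\alpha_r$ be independent with law $\mu$, and let $Y_\beta=\eps\sum_j\Delta_\beta(\alpha_j)$. Summing over one class at a time gives
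\[
G_{nr}(e^{-\eps})=G_n(e^{-\eps})^r\,P,\qquad P:=\E\,\frac{\max_{\beta\in\L}e^{-Y_\beta}}{\sum_{\beta\in\L}e^{-Y_\beta}}\,.
\]
Hence
\begin{equation}\label{exact}
\psi_{nr}(\eps)=r\psi_n(\eps)-d\log\eps+\log P+\tO(\eps).
\end{equation}

\emph{Step 2: truncation.} Fix $\beta\ne0$. In $\ell^2(\L)$ consider the unit vectors $\varphi=\sqrt\mu$ and $\varphi'=\sqrt{\mu(\cdot+\beta)}$, and let $\rho=\langle\varphi,\varphi'\rangle$. Then $\E e^{-Y_\beta/2}=\rho^r$. We bound $\rho$ by a standard variance argument. The function $S(\alpha)=\langle\alpha,\beta\rangle/|\beta|$ has means $a$ and $a-|\beta|$ under $\varphi^2$ and $\varphi'^2$, for some $a$. It has the same variance $v$ under both, and $v=\tO(\eps^{-2})$ by Lemma \ref{model}. Since $(S-a)\varphi\perp\varphi$ and $(S-a+|\beta|)\varphi'\perp\varphi'$,
\[
|\beta|\rho=\langle\varphi,(S-a+|\beta|)\varphi'\rangle-\langle(S-a)\varphi,\varphi'\rangle\le2\sqrt{v(1-\rho^2)}.
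\]
Thus $\rho^2\le(1+|\beta|^2/4v)^{-1}$. For $j\ge0$, the shell $2^j\Lambda<|\beta|\le2^{j+1}\Lambda$ has at most $\exp((j+1)r^{2\delta})$ lattice points. On it,
\[
\rho^r\le(1+4^jr^{-0.985})^{-r/2}\le(1+r^{-0.985})^{-(j+1)r/2}.
\]
So $\sum_{\beta\notin T}\E e^{-Y_\beta/2}\le\exp(-r^{0.01})$, and $\sum_{\beta\notin T}e^{-Y_\beta}\le1/r$ except with probability $\sqrt r\exp(-r^{0.01})$. Put
\[
\Phi(Y):=\frac{\max_{\beta\in T}e^{-Y_\beta}}{\sum_{\beta\in T}e^{-Y_\beta}}\in\big[\,|T|^{-1},1\big].
\]
As $Y_0=0$, we conclude that $P=(1+O(1/r))\,\E\Phi(Y)$.

\emph{Step 3: Gaussian replacement.} The vector $Y$ is a sum of $r$ independent copies of $H=(\eps\Delta_\beta)_{\beta\in T}$. The Gaussian vector $Y'_\beta=t\Gamma_\beta+\frac{t^2}2\E\Gamma_\beta^2$ has the law of a sum of $r$ independent copies of $H'_\beta=\eps\Gamma_\beta+\frac{\eps^2}2\E\Gamma_\beta^2$. By Lemma \ref{moments}, the first and second moments of $H$ and $H'$ agree entrywise up to $\tO(\eps^3\Lambda^3)$. Also $\E|H|_\infty^3e^{2|H|_\infty}=\tO(\eps^3\Lambda^3)$. The same holds for $H'$, by Gaussian tail bounds and $\log|T|=\tO(1)$.

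Let $\kappa=r^{1/10}$, and define $\Phi_\kappa$ by replacing the numerator of $\Phi$ with $(\sum_Te^{-\kappa Y_\beta})^{1/\kappa}$. Then $\Phi\le\Phi_\kappa\le|T|^{1/\kappa}\Phi$ and $\Phi_\kappa(Y+H)\le e^{2|H|_\infty}\Phi_\kappa(Y)$. The absolute values of the partial derivatives of $\Phi_\kappa$ of orders $1$, $2$ and $3$ have sum $O(\kappa^2\Phi_\kappa)$. By Taylor's formula, for any random vector $U$ independent of $H$ and $H'$,
\[
|\E\Phi_\kappa(U+H')-\E\Phi_\kappa(U+H)|=\tO(\kappa^2\eps^3\Lambda^3)\,\E\Phi_\kappa(U).
\]
Moreover $\Phi_\kappa(U)\le2\Phi_\kappa(U+H)$. We replace the $r$ summands one at a time. Since $r\kappa^2\eps^3\Lambda^3=r^{-0.27}$, we obtain
\begin{equation}\label{gauss}
\log P=\log\E\Phi(Y')+O(r^{-1/20}).
\end{equation}

\emph{Step 4: the Gaussian computation.} Let $\mathcal G$ be the event that $|z|\le\Lambda/2$ and $\max_T|\xi_\beta|\le r^{5\delta}$. Its complement has probability at most $\exp(-r^{5\delta})$. By the Cauchy--Schwarz inequality, the complement contributes $O(1/r)$ to $M(t)$, and it contributes $O(1/r)$ to $|T|\,\E\Phi(Y')$.

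Put $\Theta=(2\pi/\lambda t^2)^{d/2}/\covol\L\ge1$. Since $\L^*\subset\Z^n$ and $\lambda t^2\le r^{-1/1000}$, Poisson summation gives, uniformly in $z$,
\begin{equation}\label{poisson}
\sum_{\beta\in\L}e^{-\lambda t^2|\beta-z|^2/2}=(1+O(1/r))\,\Theta.
\end{equation}
On $\mathcal G$ the sum may be restricted to $T$, by the count of shells in Step 2. In particular $\Theta\le2|T|$.

Up to an additive term independent of $\beta$, which does not affect $\Phi$, we have $Y'_\beta=\frac12\lambda t^2|\beta-z|^2-t\xi_\beta+\tO(t^2)$. Let $\bar\xi$ be the average of $\xi$ over $T$ with weights proportional to the terms of \eqref{poisson}. On $\mathcal G$,
\[
\log\big(\Theta\,\Phi(Y')\big)=t\max_{\beta\in T}\Big(\xi_\beta-\frac{\lambda t}2|\beta-z|^2\Big)-t\bar\xi+\tO(t^2)+O(1/r).
\]
Both the maximum and $\bar\xi$ are $\tO(1)$ on $\mathcal G$, and $\E[\bar\xi;\mathcal G]=0$ by the symmetry $\xi\mapsto-\xi$. Hence
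\[
\log\E\Phi(Y')=-\log\Theta+tM(t)+\tO(t^2)+O(1/r).
\]
With \eqref{exact} and \eqref{gauss} this proves the first formula, because $c:=-d\log\eps-\log\Theta$ does not depend on $t$.

If $g=0$ then $\xi=0$, and on $\mathcal G$ we have $\Theta\,\Phi(Y')=(1+O(1/r))\exp(-\frac12\lambda t^2\dist(z,\L)^2)$. By \eqref{poisson}, $z$ modulo $\L$ has density $1+O(1/r)$ with respect to the uniform distribution. The second formula follows.
\end{proof}

\section{Three Odd Primes}\label{threesection}

Let $n=pq$ for distinct primes $p,q$. Beck and Ho\c{s}ten \cite{BH} proved that $\C_n$ is simplicial, that the vertices of each facet form a basis of $\L$, and that $h_n$ is the $h$-polynomial of $\C_n$. Thus $g=0$, and $\C_n^*$ is a smooth reflexive polytope with $V$ vertices. The variable $X=X_\eps$ has probability generating function $h_n(x)/V$ and mean $d/2$. Let $\varsigma^2$ be its variance.

We use two facts from \cite[Theorem 1.2 and Section 2.2]{GHS} about a smooth reflexive polytope of dimension $d\ge2$ with $f_j$ faces of dimension $j$. First, the lattice lengths $l(e)$ of its edges satisfy $\sum_el(e)=12f_2+(5-3d)f_1$. Second, each vertex is minus the sum of the primitive edge vectors leaving it.

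\begin{lemma}\label{negvar}
If $31\le p<q$, then $w:=\lambda I-\varsigma^2>1$.
\end{lemma}

\begin{proof}
For $\C_n^*$ we have $f_j=V\,\E\binom Xj$, so the first fact reads $\sum_el(e)=V(6\varsigma^2-d/2)$. Let $w_e\in\L^*$ be a primitive vector along $e$. Pair each vertex with its expression from the second fact, and collect the two ends of each edge. This gives
\[
V\lambda d=\sum_{\text{vertices }u}|u|^2=\sum_el(e)|w_e|^2\ge4\sum_el(e),
\]
since a nonzero integer matrix with zero row and column sums has at least four nonzero entries. Hence $\varsigma^2\le d/12+\lambda d/24$.

For each vertex $u$, the array $\1-u$ has $p+q-1$ nonzero entries with sum $pq$. By Cauchy--Schwarz, $|u|^2\ge(pq)^2/(p+q-1)-pq$. This gives $\lambda\ge pq/(p+q-1)\ge1147/67$, and so $\varsigma^2<0.0466\,\lambda d$.

The uniform distribution on the Voronoi cell has entropy $\log\covol\L$, and Gaussians maximize entropy for a given second moment. The lattice $\L^*=A_{p-1}\otimes A_{q-1}$ has Gram determinant $p^{q-1}q^{p-1}$. Therefore
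\[
\frac Id\ge\frac{(\covol\L)^{2/d}}{2\pi e}=\frac{p^{-1/(p-1)}q^{-1/(q-1)}}{2\pi e}\ge\frac{31^{-1/30}\,37^{-1/36}}{2\pi e}>0.0472.
\]
Thus $w>0.0006\,\lambda d>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Choose $A\ge1/\delta$ so large that Section \ref{primesection} applies. We have $r\psi_n(t/\sqrt r)=r\log V-\frac12dt\sqrt r+\frac12\varsigma^2t^2+\tO(r^{-1/2})$. So Proposition \ref{asymptotic} gives
\begin{equation}\label{parabola}
\psi_{pqr}(t/\sqrt r)=c+r\log V-\tfrac12dt\sqrt r-\tfrac12wt^2+\tO(t^4)+O(r^{-1/20}).
\end{equation}
Let $s=r^{-1/500}$. At the points $t=s,2s,3s,4s$, both second differences of \eqref{parabola} equal $-ws^2+\tO(s^4)$. In particular, $\psi_{pqr}$ is $r$-bent.

By Lemma \ref{multiples}, $\psi_m=k\psi_{pqr}$ with $k=m/(pqr)\geq1$. Put $x=e^{-s/\sqrt r}$ and $\gamma_j=h_m(x^j)$, and let
\[
a=1-\gamma_1\gamma_3/\gamma_2^2,\qquad b=1-\gamma_2\gamma_4/\gamma_3^2.
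\]
Each of $a,b$ has the form $1-\exp(-k(ws^2+\tO(s^4)))$. Hence $s^2/2\le a,b<1$. By concavity of $y\mapsto1-e^{-ky}$, also $a/b=1+\tO(s^2)$. It follows that $(\sqrt a-\sqrt b)^2<ab$, that is, $0<a+b-ab<2\sqrt{ab}$.

Suppose that $h_m=\sum a_ix^i$ has at most one sign change. Then there is $(c_0,c_1)\ne(0,0)$ with $(c_0+c_1x^i)a_i\ge0$ for all $i$. By Cauchy--Schwarz, the numbers $F_j=c_0\gamma_j+c_1\gamma_{j+1}$ satisfy $F_2^2\le F_1F_3$. On the other hand,
\[
F_2^2-F_1F_3=a(c_0\gamma_2)^2+(a+b-ab)(c_0\gamma_2)(c_1\gamma_3)+b(c_1\gamma_3)^2>0,
\]
which is a contradiction.
\end{proof}

\begin{example}\rm
The number $-w$ plays the role of the variance of $h_{nr}$ per unit of $r$. For $n=3$ we have $\varsigma^2=2/3$, $\lambda=3$ and $I=5/54$, so $-w=7/18=0.3888\ldots$. The polynomials $h_{21}$ and $h_{39}$ tabulated in \cite{BH} have variances $16/7$ and $60/13$. The difference quotient between $r=7$ and $r=13$ is $0.3882\ldots$.
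\end{example}

\begin{proof}[Proof of Corollary \ref{fixedk}]
Write $m=p_1\cdots p_k$ with $p_1<\dots<p_k$. Suppose that $p_1\ge\max(31,k)$ and that $p_{i+1}>p_i^{2A+4}$ for all $i$. If $k=3$, Theorem \ref{three} applies. If $k>3$, then $\psi_{p_1p_2p_3}$ is $p_3$-bent by the preceding proof, and Proposition \ref{transfer} gives $\sch(h_m)\ge m/p_3^2>1$.

It remains to count the exceptional $m\in(\sqrt x,x]$. Given $p_1,\dots,p_{k-1}$, there are $O_k(x/(p_1\cdots p_{k-1}\log x))$ choices of $p_k$. If one of our conditions fails, then some $p_i$ with $i<k$ is confined to a set with bounded reciprocal sum, by Mertens' theorem. (For the last condition, this set consists of the primes between $x^{1/(2k(2A+4))}$ and $x$.) So there are $O_k(x(\log\log x)^{k-2}/\log x)$ exceptions. By Landau's theorem, the total number of $m$ has order $x(\log\log x)^{k-1}/\log x$.
\end{proof}

\section{Facets with Large Denominators}\label{facetsection}

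For general $n$ we have no useful estimate of the variance of $X_\eps$. We will instead exploit the oscillation of $g$. Since word lengths are integers, this oscillation is forced by the non-integrality of the facet normal $u$.

\begin{defn}
A squarefree $n\le r^\delta$ is \emph{$r$-admissible} if $\omega(n)\le1.1\log\log r$, its least prime divisor $p$ is at most $\log\log r$, and it has distinct prime divisors $q_1,q_2,q_3\equiv1\pmod p$ in the interval $[(\log\log r)^4,(\log r)^{1/200}]$.
\end{defn}

\begin{proposition}\label{aperiodic}
If $n$ is $r$-admissible, then every $\beta\in\L$ with $0<|\beta|\le r$ satisfies
\[
\E\dist(\langle u,\beta\rangle,\Z)^2\ge r^{-6\delta}.
\]
\end{proposition}

The first step is to show that a small, well-conditioned face of $\C_n$ has a good chance of lying in the random simplex $\sigma$.

\begin{lemma}\label{plant}
Let $0<\kappa\le1\le B$, and let $Z$ be a set of at most $1/\kappa$ cells. Suppose that there are arrays $u^0\in W$ and $w^\zeta\in W$ $(\zeta\in Z)$, each of $\ell^1$-norm at most $B$, such that
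\begin{enumerate}[{\rm (i)}]
\item $u^0=1$ on $Z$, and $u^0\le1-\kappa$ elsewhere;
\item $w^\zeta(\zeta)=1$, $w^\zeta=0$ on $Z\setminus\{\zeta\}$, and $|w^\zeta|_\infty\le1/\kappa$.
\end{enumerate}
Then $\Pr(Z\subset\sigma)\ge\frac12\exp(-40B\kappa^{-6})$.
\end{lemma}

\begin{proof}
Let $\bz=\sum_{\zeta\in Z}\zeta$ and $\tau=40B\kappa^{-5}$. By Lemma \ref{model}(iii) and the triangle inequality, every Borel set $S$ satisfies
\begin{equation}\label{tilt}
\Pr(\by+\tau\bz\in S)\le e^{\tau|Z|}\,\Pr(\by\in S).
\end{equation}
Fix $\zeta\in Z$, and let $S_\zeta$ be the union of the cones over the simplices that omit $\zeta$. The array $f=(1-\kappa^3/4)(u^0+\kappa^2w^\zeta)$ is at most $1-\kappa^3/4$ away from $\zeta$. It also satisfies $|f|_1\le2B$ and $\langle f,\bz\rangle\ge|Z|+\kappa^2/2$. Conditioning on $\sigma$, we get $\E|\langle f,\by\rangle|\le2B$ and
\[
\E\big[e^{\langle f,\by\rangle};\,\by\in S_\zeta\big]\le\max_{\sigma\not\ni\zeta}\,\prod_{v\in\sigma}\frac1{1-f(v)}\le\exp(8B\kappa^{-3}).
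\]
By \eqref{tilt} and Markov's inequality,
\begin{align*}
\Pr(\by+\tau\bz\in S_\zeta)&\le\Pr\Big(\langle f,\by\rangle<-\frac{8B}\kappa\Big)+e^{\tau|Z|}\,\Pr\Big(\by\in S_\zeta,\ \langle f,\by\rangle\ge\tau|Z|+\frac{\tau\kappa^2}2-\frac{8B}\kappa\Big)\\
&\le\kappa/4+\exp(-4B\kappa^{-3})\le\kappa/2.
\end{align*}
So with probability at least $\frac12$, the point $\by+\tau\bz$ avoids every $S_\zeta$. A second application of \eqref{tilt} finishes the proof.
\end{proof}

Next we construct a small, well-conditioned linear system whose solution has a denominator that does not divide a given integer.

\begin{lemma}\label{system}
Let $D$ be an integer with $1\le D\le r^2$. There is an invertible $k\times k$ matrix $\mathsf A$ with entries in $\{0,1\}$ and $k=O(\log\log r)$, having at most four ones in each row and $\|\mathsf A^{-1}\|_{\infty\to\infty}=O(1)$, with the following property. All entries of $\mathsf A^{-1}\1$ lie in $[\frac1{12},\frac{11}{12}]$, and one of them, $y_0$, satisfies $\dist(Dy_0,\Z)\ge1/(205\log r)$.
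\end{lemma}

\begin{proof}
Let $J$ be the least even number with $H:=(2^J-1)/3\ge10\log r$, so that $H\le41\log r$. The least common multiple of the integers in $[3H,5H]$ is a multiple of $\operatorname{lcm}(1,\dots,2H)\ge2^H>DH$. So some integer $Q\in[3H,5H]$ does not divide $DH$. The sums $\sum_{i=0}^{J-1}\epsilon_i(-2)^i$ with $\epsilon_i\in\{0,1\}$ cover the integers in $[-2H,H]$. Choose the $\epsilon_i$ so that the sum is $3H-Q$, and consider the equations
\[
2y_{i+1}+y_i+\epsilon_iy_0=c_i\qquad(0\le i<J,\ y_J=y_0).
\]
Multiplying by $(-2)^i$ and summing gives $Qy_0=-\sum(-2)^ic_i$. Hence $|y_0|\le|c|_\infty$, and inductively $|y_i|\le2|c|_\infty$. In particular the system is invertible. For $c=\1$ we get $y_0=H/Q\in[\frac15,\frac13]$, and inductively $y_i\in[\frac1{12},\frac12]$.

To obtain coefficients in $\{0,1\}$, add variables $\bar y_i,y_i'$ (indices modulo $J$) and $y^*$, and use the $3J+1$ equations
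\[
y_i+\bar y_i=1,\quad y_i'+\bar y_i=1,\quad y^*+\bar y_0=1,\quad y_{i+1}+y_{i+1}'+y_i+\epsilon_iy^*=1.
\]
For any right-hand side, this reduces to the previous system with a bounded loss.
\end{proof}

\begin{lemma}\label{gadget}
If $n$ is $r$-admissible and $1\le D\le r^2$, there is a cell $\gamma$ with
\[
\Pr\big(\dist(Du(\gamma),\Z)\ge1/(205\log r)\big)\ge r^{-\delta}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: embedding the system.} Take $\mathsf A$ from Lemma \ref{system}. We work first in the box $[q_1]\times[q_2]\times[q_3]$, where $[q]=\{1,\dots,q\}$. Call $[k]^3$ the \emph{core}. Suppose that the variable $v\in[k]$ occurs in the equations $i_1<\dots<i_h$. Declare the cells $(i_j,i_j,v)$ for $j\le h$ and $(i_j,i_{j+1},v)$ for $j<h$ to be \emph{free}, and \emph{choose} the lines $(i_j,*,v)$ and $(*,i_{j+1},v)$ for $j<h$. Do this for every $v$, and also choose all lines $(i,i,*)$ with $i\in[k]$. There are $O(k)$ chosen lines; let $U$ be their union.

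Consider the linear system that prescribes, on each chosen line, the sum over its free cells. In the plane $v$ the free cells form a path, and each chosen line in that plane contains exactly two consecutive ones. Eliminating along these paths leaves a system with matrix $\mathsf A$. So the system is uniquely solvable, and the solution is bounded by $O(k)$ times the maximum norm of the right-hand side. If all sums are $1$, the solution $x$ takes the values $(\mathsf A^{-1}\1)_v$ and $1-(\mathsf A^{-1}\1)_v$ in the plane $v$.

On each chosen line, of length $q_i$ say, select $(q_i-1)/p$ cells outside the core. Such cells lie on only one chosen line. Let $U^-$ be the set of selected cells, and let $U^+$ consist of the remaining cells of $U$ that are not free. Define $f^0$ on $U$ to be $1$ on $U^+$, $1-p$ on $U^-$, and $1-x$ on the free cells. Its sum over every chosen line is zero.

\emph{Step 2: extension.} We claim that any $f:U\to\R$ with sum zero over each chosen line extends to an array $\hat f$ with all line sums zero and with $|\hat f|\le|f|_\infty/2p$ outside $U$. For $a\in[k]$, let $\iota_i(a)\in\R^{q_i}$ be $1$ at $a$, $0$ on the rest of $[k]$, and $-1/(q_i-k)$ outside $[k]$. Start with
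\[
\sum_{(a,b,c)\in U\cap[k]^3}f(a,b,c)\,\iota_1(a)\otimes\iota_2(b)\otimes\iota_3(c).
\]
For each chosen line $(a,b,*)$, add $\iota_1(a)\otimes\iota_2(b)\otimes\rho$, where
\[
\rho=f(a,b,\cdot)-\sum_{c\le k}f(a,b,c)\,\iota_3(c).
\]
Do likewise in the other two directions. Each $\rho$ has sum zero, vanishes on $[k]$, and is at most $2|f|_\infty$ in absolute value. The resulting array $\hat f$ therefore has zero line sums and agrees with $f$ on $U$. At a cell outside $U$, each of the $O(k^2)$ terms either vanishes or contains a factor $1/(q_i-k)$. The claim follows from $q_i\ge(\log\log r)^4$ and $p\le\log\log r$.

\emph{Step 3: the face.} For a prime $s$ let $\theta_s=(1,-\frac1{s-1},\dots,-\frac1{s-1})\in\R^{\Z/s}$, so $|\theta_s|_1=2$. Let $\theta$ be the tensor product of the $\theta_s$ over the prime divisors $s$ of $n$ other than $p,q_1,q_2,q_3$. Write the cells of the full box as $(c,y,c'')$, with $c\in\Z/p$ and $y$ in the three-dimensional box. Put
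\[
Z=\{(0,y,0):y\in U^+\}\cup\{(c,y,0):c\ne0,\ y\in U^-\},\qquad u^0=\theta_p\otimes\hat f^0\otimes\theta.
\]
Then $u^0=1$ on $Z$, and $u^0\le\frac{11}{12}$ at the other cells with $c''=0$. At cells with $c''\ne0$ we have $|u^0|\le(p-1)/p$, because $p$ is the least prime divisor of $n$.

Given $\zeta=(c,y,0)\in Z$, pick $c'$ with $(c',y,0)\notin Z$. Let $f^y$ be $1$ at $y$ and $0$ on the rest of $U^+\cup U^-$. By Step 1, we can give it values of size $O(k)$ on the free cells so that each chosen line has sum zero. Put $w^\zeta=(\1_c-\1_{c'})\otimes\hat f^y\otimes\theta$, where $\1_c$ is the unit vector at $c$.

We have $q_1q_2q_3\le(\log r)^{0.015}$ and $2^{\omega(n)}\le(\log r)^{0.77}$. So the hypotheses of Lemma \ref{plant} hold with $\kappa=(\log r)^{-0.02}$ and $B=(\log r)^{0.8}$, and
\[
\Pr(Z\subset\sigma)\ge\tfrac12\exp(-40(\log r)^{0.92})\ge r^{-\delta}.
\]
If $Z\subset\sigma$, then $u=1$ on $Z$. The line sums in the direction of $p$ then show that $u(0,\cdot,0)=f^0$ on $U^+\cup U^-$. By the uniqueness in Step 1, this equality also holds on the free cells. One of these carries the value $1-y_0$.
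\end{proof}

\begin{proof}[Proof of Proposition \ref{aperiodic}]
The function $\mathcal N(\beta)=(\E\dist(\langle u,\beta\rangle,\Z)^2)^{1/2}$ is even, subadditive and invariant under $\prod S_p$. The integer arrays $\pi=\bigotimes_{p\mid n}(\1_{i_p}-\1_{j_p})$ with $i_p\ne j_p$ span $W$. So $D_0=\langle\pi,\beta\rangle$ is a nonzero integer for one of them, and $|D_0|\le nr$.

Let $\tau_p$ be the transposition of $i_p$ and $j_p$. Then $\prod_p(1-\tau_p)\beta=D_0\pi$, so $\mathcal N(D_0\pi)\le2^{\omega(n)}\mathcal N(\beta)$. By symmetry this bound holds for every array $\pi$ of the above form. Now fix a cell $\gamma=(i_p)$. The sum of the $\phi(n)$ arrays $\pi$ over all choices of the $j_p$ is $n\gamma\in\L$. Hence $\mathcal N(nD_0\gamma)\le n^2\mathcal N(\beta)$. Lemma \ref{gadget} with $D=n|D_0|$ gives $\mathcal N(\beta)^2\ge n^{-4}r^{-\delta}(205\log r)^{-2}\ge r^{-6\delta}$.
\end{proof}

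\section{Almost All Cyclotomic Lattices}\label{densitysection}

We need two facts about Gaussian maxima. The first is Chatterjee's bound \cite{chatterjee1}: if $\xi,\xi'$ are centered Gaussian vectors indexed by a finite set $S$, and the quantities $\E(\xi_i-\xi_j)^2$ and $\E(\xi'_i-\xi'_j)^2$ differ by at most $\gamma$ for all $i,j$, then
\begin{equation}\label{SF}
|\E\max\xi-\E\max\xi'|\le\sqrt{\gamma\log|S|}.
\end{equation}
The second says that two copies of an index set give a strictly larger maximum than one.

\begin{lemma}\label{twoballs}
Let $\xi$ be a centered Gaussian vector indexed by a disjoint union $S\cup S'$ of finite sets, with $\E\max_S\xi=\E\max_{S'}\xi$. Suppose that $\E(\xi_i-\xi_j)^2\ge\rho>0$ for all $i\ne j$, and that $\E\max_{S\cup S'}\xi\le B$. Then
\[
\E\max_{S\cup S'}\xi\ge\E\max_S\xi+\frac\rho{64B}\,.
\]
\end{lemma}

\begin{proof}
Let $\kappa=16B/\rho$ and $p_i=e^{\kappa\xi_i}/\sum_je^{\kappa\xi_j}$. Gaussian integration by parts gives
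\[
B\ge\E\sum_ip_i\xi_i=\frac\kappa2\sum_{i,j}\E[p_ip_j]\,\E(\xi_i-\xi_j)^2\ge8B\,\E\big[1-\max_ip_i\big].
\]
If $|\max_S\xi-\max_{S'}\xi|\le1/\kappa$, then $\max_ip_i\le e/(e+1)<3/4$. So this event has probability at most $\frac12$. The gain in the expected maximum is $\frac12\E|\max_S\xi-\max_{S'}\xi|\ge1/(4\kappa)$.
\end{proof}

\begin{proposition}\label{bent}
If $n$ is $r$-admissible, then $\psi_{nr}$ is $r$-bent.
\end{proposition}

\begin{proof}
Take $t_1=r^{-0.001}$, $t_2=r^{-0.002}$, $t_3=r^{-1}$ and $\eps_i=t_i/\sqrt r$, and let $R=r^{0.0007}$. For $i=1,2$, let $\xi^{(i)}$ be the field of Section \ref{primesection} at $t=t_i$, and put $m_i(R)=\E\max_{|\beta|\le R}\xi^{(i)}_\beta$. Let $\vartheta=\E X_{\eps_1}-\E X_{\eps_2}$, which is nonnegative by Lemma \ref{model}(ii).

\emph{Step 1: localization.} Let $z'$ be a lattice point nearest to $z$. Since $t_1R^2=r^{0.0004}$, on the event $\mathcal G$ the maximum defining $M(t_1)$ is attained within distance $R$ of $z'$. Since $t_2R^2=r^{-0.0006}$, the quadratic term in $M(t_2)$ is $\tO(r^{-0.0006})$ within distance $5R$ of $z'$. The fields are stationary and independent of $z$, so
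\begin{equation}\label{loc}
M(t_1)\le m_1(R)+O(1/r),\qquad M(t_2)\ge m_2(5R)-\tO(r^{-0.0006}).
\end{equation}

\emph{Step 2: a larger ball is better.} As $\Delta_\beta$ is an integer, \eqref{decomp} gives
\[
|g(\alpha+\beta)-g(\alpha)|\ge\dist(\langle u,\beta\rangle,\Z)-e_\beta(\alpha).
\]
By Proposition \ref{aperiodic} and Lemma \ref{moments}(i),(ii), it follows that $\E(\xi^{(2)}_\beta-\xi^{(2)}_0)^2\ge r^{-7\delta}$ for $0<|\beta|\le10R$. The ball of radius $5R$ in $\L$ contains two disjoint translates of the ball of radius $R$. Lemma \ref{twoballs} with $B=r^{5\delta}$ gives
\begin{equation}\label{gain}
m_2(5R)\ge m_2(R)+r^{-13\delta}.
\end{equation}

\emph{Step 3: comparing the two fields.} In the coupling of Section \ref{polysection}, $\alpha_{\eps_2}=\alpha_{\eps_1}+v$, where $v$ is a sum of vertices of $\sigma$. Thus $\ell(v)\le\langle u,v\rangle$, and so
\[
g(\alpha_{\eps_2}+\beta)\le\ell(\alpha_{\eps_1}+\beta)-\langle u,\alpha_{\eps_1}+\beta\rangle=g(\alpha_{\eps_1}+\beta)+e_\beta(\alpha_{\eps_1}).
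\]
Let $|\beta|\le R$. By \eqref{shift} and Lemma \ref{moments}(i), we have $\E e_\beta(\alpha_{\eps_1})=O(r^{-0.4})$, and the two outer sides of this inequality differ in expectation by $\vartheta+O(r^{-0.4})$. Therefore
\[
\E|g(\alpha_{\eps_1}+\beta)-g(\alpha_{\eps_2}+\beta)|\le\vartheta+O(r^{-0.4}).
\]
By Lemma \ref{moments}(ii), the covariances of $\xi^{(1)}$ and $\xi^{(2)}$ on the ball of radius $R$ differ by $\tO(\vartheta+r^{-0.4})$. Now \eqref{SF} and the inequality of arithmetic and geometric means give
\begin{equation}\label{compare}
m_1(R)-m_2(R)\le\tO(\sqrt\vartheta+r^{-0.2})\le\vartheta\sqrt r+\tO(r^{-0.2}).
\end{equation}

\emph{Step 4: conclusion.} Lemma \ref{model} gives $r\psi_n(\eps)=r\log V-t\sqrt r\,\E X_\eps+\tO(t^2)$. Put $\Psi_i=\psi_{nr}(\eps_i)-c-r\log V$. By Proposition \ref{asymptotic},
\[
\Psi_i=t_i\big(M(t_i)-\sqrt r\,\E X_{\eps_i}\big)+\tO(t_i^2)+O(r^{-1/20}).
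\]
In particular $\Psi_3=O(r^{-1/20})$ and $\Psi_1/t_1=\tO(\sqrt r)$. By \eqref{loc}, \eqref{gain} and \eqref{compare},
\[
\frac{\Psi_2}{t_2}-\frac{\Psi_1}{t_1}\ge\vartheta\sqrt r+m_2(5R)-m_1(R)-\tO(r^{-0.0006})\ge r^{-14\delta}.
\]
The chord through $(t_3,\Psi_3)$ and $(t_1,\Psi_1)$ has height $t_2\Psi_1/t_1+O(r^{-1/20})$ at $t_2$. So $\Psi_2$ exceeds it by at least $t_2r^{-14\delta}-O(r^{-1/20})\ge r^{-1/100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $y$, let $\mathcal E_y$ be the set of $m$ such that
\begin{enumerate}[{\rm (a)}]
\item the product of the prime divisors of $m$ in $(\log\log y,y]$ is at most $y^{\delta/2}$;
\item $m$ has exactly one prime divisor $r$ in $(y,y^2]$, and none in $(y^2,y^{10}]$.
\end{enumerate}
Conditions on divisibility by disjoint finite sets of primes are independent with respect to natural density. By Mertens' theorems, (b) has density bounded away from zero, and so does the condition that $m$ has no prime divisor in $(y^{\delta/8},y]$. The logarithm of the product of the prime divisors up to $y^{\delta/8}$ has mean $(\delta/8+o(1))\log y$. By Markov's inequality, $\mathcal E_y$ therefore has density at least a constant $c_0>0$, for all large $y$.

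Let $\mathcal F_y$ be the set of $m$ such that
\begin{enumerate}[{\rm (a)}]
\setcounter{enumi}{2}
\item $m$ has at most $1.1\log\log y$ prime divisors up to $y$;
\item the least prime divisor $p$ of $m$ is at most $\log\log y$, and $m$ has three prime divisors congruent to $1$ modulo $p$ in $[(2\log\log y)^4,(\log y)^{1/200}]$;
\item the prime divisors of $m$ above $y^{10}$ have reciprocal sum at most $y^{-4}$.
\end{enumerate}
The complement of $\mathcal F_y$ has upper density $o(1)$ as $y\to\infty$. For (c) this is Tur\'an's variance estimate. For (d), the least prime divisor is bounded outside a set of arbitrarily small density, and for each fixed $p$ the reciprocal sum of the eligible primes tends to infinity. For (e), Markov's inequality bounds the upper density of the exceptions by $y^4\sum_{s>y^{10}}s^{-2}$.

Let $m\in\mathcal E_y\cap\mathcal F_y$, and let $n$ be the product of its prime divisors up to $y$. The product of all primes up to $\log\log y$ is $(\log y)^{O(1)}$, so $n\le y^\delta$, and $n$ is $r$-admissible. Propositions \ref{bent} and \ref{transfer}, with $N=nr$, give $\sch(h_m)\ge m/r^2\ge m/y^4$.

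Given $\eta$, choose $J$ with $(1-c_0)^J<\eta/2$. Then choose $y_1<\dots<y_J$ such that the intervals $(\log\log y_j,y_j^{10}]$ are disjoint and each $\mathcal F_{y_j}$ has a complement of upper density less than $\eta/2J$. The sets $\mathcal E_{y_j}$ are independent. So, outside a set of upper density at most $\eta$, every $m$ lies in some $\mathcal E_{y_j}\cap\mathcal F_{y_j}$. The theorem follows with $c=y_J^{-4}$.
\end{proof}

Our arguments need a prime divisor of $m$ that is much larger than the product of the smaller ones. They say nothing about small cases such as $m=105$, or about products of three primes of similar size. So the full converse of Theorem \ref{BHthm} for nonnegativity remains open.

\begin{question}
Does $h_m$ have a negative coefficient whenever $m$ has at least three odd prime divisors?
\end{question}

\end{document}
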